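\documentclass[runningheads,envcountsame,orivec]{llncs}
\usepackage[headings]{fullpage}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\El}{El}
\DeclareMathOperator{\isEquiv}{isEquiv}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\Amb}{\mathcal H}
\newcommand{\M}{\mathcal M}
\newcommand{\Pj}{\mathcal P}
\newcommand{\R}{\mathcal R}
\newcommand{\T}{\mathcal T}
\newcommand{\HH}{\mathsf H}
\newcommand{\cover}{\twoheadrightarrow}
\newcommand{\into}{\hookrightarrow}

\begin{document}
\title{A Short Construction of Higher Realizability Toposes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Short Construction of Higher Realizability Toposes}
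\authorrunning{}
\institute{}
\maketitle

\begin{abstract}
We give a short proof of Maruyama's unified construction of realizability
$\infty$-toposes. His theorem starts from an admissible presentation of an
ordinary topos, passes to the higher exact completion, sheafifies at a
Lawvere--Tierney nucleus, and slices over a higher context. The result is
a bounded exact elementary $\infty$-topos with a higher-tripos
presentation, and it depends only on the topos, the nucleus and the
context. We take dependent products, universes and sheafification from the
surrounding $\infty$-topos of regular sheaves and prove that they stay
inside the completion. For dependent products, one projective cover
replaces the hypercovers of the original proof. For sheafification, the
partial elements with dense domain form an atlas. This construction uses
no universe, and its left exactness is inherited.
\keywords{Realizability $\infty$-topos \and Higher tripos \and
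Exact completion \and Lawvere--Tierney topology \and Partial element \and
Univalent universe}
\end{abstract}

\section{Introduction}

An ordinary realizability topos $\T$ arises from a category $\C$ of
assemblies by adjoining quotients of equivalence relations. Adjoining
quotients of all groupoids gives an $\infty$-category
$\E=\Ex_\infty\C$. Given a Lawvere--Tierney nucleus $j$ and a $j$-sheaf
$B$ in $\E$, Maruyama~\cite{MaruyamaToposes} considers the model
\[
 \mathfrak R(\C,j;B)=\Sh_j(\Ex_\infty\C)/B .
\]
His function, modified and Krivine realizability $\infty$-toposes all have
this form. They rest on one theorem, the \emph{unified construction and
higher-tripos presentation} of \cite[Section~5]{MaruyamaToposes}. For
every admissible $\C$, it says that $\mathfrak R(\C,j;B)$ is a bounded
exact elementary $\infty$-topos, that a higher tripos presents it, and
that
\[
 \mathfrak R(\C,j;B)\simeq\Ex_\infty(\Sh_j\T)/B .
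\]
We prove all four parts of this theorem (Theorem~\ref{thm:unified}).

The completion $\E$ is a full subcategory of the Grothendieck
$\infty$-topos $\Amb$ of regular sheaves on $\C$. Dependent products,
universes and sheafification all exist in $\Amb$. Their constructions use
infinite limits and colimits, under which $\E$ is not closed. Why should
the results lie in $\E$? Two elementary observations answer this question.

\paragraph{Dependent products.}
Along a map between projectives, the dependent product preserves quotients
and hence preserves $\E$. Now let $Z$ be a family of $n$-types over an
arbitrary $Y$, and choose a projective cover $Q\cover Y$. The ways of
descending a section $r$ from $Q$ to $Y$ are the sections of the family
\[
 y\longmapsto\sum_{z:Z_y}\ \prod_{u:Q_y}\bigl(z=r(y,u)\bigr).
\]
This is a family of $(n-1)$-types, so induction on $n$ finishes the proof
(Proposition~\ref{prop:products}).

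\paragraph{Sheafification.}
The nucleus determines a Grothendieck topology on $\C$, and thus a left
exact reflector $L$ on $\Amb$. Let $S$ be the image of $X\to LX$. The
kernel pair of this map is the fibrewise sheafification of the diagonal of
$X$, so $S$ lies in $\E$ by induction. Every element of $LX$ belongs to
$S$ on a dense domain. If $J$ denotes the object of dense truth values, we
therefore have a cover
\[
 \sum_{p:J}\,(p\to S)\ \cover\ LX .
\]
A path between the images of two partial elements is a path between those
elements on their common domain. Both the atlas and its kernel pair are
thus dependent products in $\E$, and $LX$ lies in $\E$
(Theorem~\ref{thm:sheafification}).

\subsection{Relation with prior work}

The closest work is the proof in \cite{MaruyamaToposes}, which builds on
higher tripos theory~\cite{MaruyamaTripos}. To construct a dependent
product, it resolves the base by a partial semisimplicial hypercover and
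resolves the family relative to the matching objects. It then imposes face
equations on section codes and applies finite hyperdescent. To sheafify,
it adapts the singleton construction of Quirin and
Tabareau~\cite{QuirinTabareau}. A type is mapped into a power of a local
universe, the paths between singletons are computed by a dependent Yoneda
argument, and the universal property is proved by \v{C}ech descent. Base
change and finite products are carried through the same induction, and
preservation of pullbacks is then derived from the path criterion of
Rijke, Shulman and Spitters~\cite{RSS}. The two observations above replace
all of these steps.

We assume no result of \cite{MaruyamaToposes,MaruyamaTripos}. Like those
papers, we use Stefanich's theory of exact
completions~\cite{Stefanich} and the basic theory of sheaves of
spaces~\cite{Lurie}. In particular, the left exactness of $L$ comes from
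the same theorem that makes $\Amb$ an $\infty$-topos. The statement of
Theorem~\ref{thm:unified} is Maruyama's. So are the formulas for
localization in a slice and the final deduction from Stefanich's
recognition theorem, which we include to make the proof complete. The
locality of the universe of sheaves is proved by extending families with a
dependent product, as in \cite{QuirinTabareau,RSS,MaruyamaToposes}.

Our two main arguments also have precedents. Induction on an atlas and its
diagonal is the method of geometric $n$-stacks~\cite{Simpson}, and it is
used in \cite{Stefanich,MaruyamaTripos}. The drop in truncation degree on
restricting sections to a cover is a case of \cite[Lemma~8.6.1]{HoTT}.
Partial elements with dense domain underlie Johnstone's internal form of
Grothendieck's plus construction~\cite{Johnstone}. Higher plus
constructions, defined by infinite colimits, are studied by
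Lurie~\cite{Lurie} and by Anel and Leena
Subramaniam~\cite{AnelSubramaniam}. The image $S$ is the separated
reflection of \cite{QuirinTabareau,CORS}. Our contribution is to use these
ideas to decide membership in $\E$. For the effective topos, Anel, Awodey
and Barton have announced a higher model with dependent
products~\cite{AAB}. We know that work only from its announcement.

\subsection{Organization of the paper}

Section~\ref{sec:completion} states the hypotheses and the cited results,
and constructs dependent products and universes in $\E$.
Section~\ref{sec:sheafification} treats sheafification and local
universes, and Section~\ref{sec:context} treats slices.
Section~\ref{sec:unified} assembles the theorem. The admissibility of
particular categories of assemblies and the applications of the models are
separate results of \cite{MaruyamaToposes}, which we do not revisit.

\section{The higher exact completion inside regular sheaves}
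\label{sec:completion}

A sheaf belongs to the completion once an atlas and its kernel pair do.
We first record this criterion. We then apply it to the dependent products
and classifiers of the ambient $\infty$-topos.

\subsection{Conventions and cited results}

We fix a Grothendieck universe in which our sites are small. Full
subcategories are replete. A \emph{cover} is an effective epimorphism, and
a \emph{quotient} is the realization of a groupoid object. A finitely
complete $\infty$-category is \emph{regular} if \v{C}ech nerves have
pullback-stable quotients, and \emph{exact} if moreover every groupoid is
a \v{C}ech nerve. It is \emph{bounded} if each object is $n$-truncated for
some $n$, in which case the same holds for each map. We write
$\D_{\leq n}$ for the $n$-truncated objects, or $n$-types, of $\D$.
Type-theoretic notation abbreviates pullbacks, composites, diagonals and
dependent products.

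A pullback-stable class $\M$ of maps is \emph{cover-local} if membership
can be tested after pulling back along a cover of the codomain. A map
$\widetilde U\to U$ is a \emph{univalent classifier} of $\M$ if, for every
$X$, pullback identifies $\Map(X,U)$ with the space of members of $\M$
over $X$. The class is \emph{closed} if it contains the identities and is
stable under image inclusions, relative diagonals, composition, and
dependent products of composable members.

A \emph{closed hierarchy} is a directed increasing family of closed,
cover-local classes, each with a univalent classifier and a finite bound
on its truncation degrees. The classes must exhaust all maps, and one of
them must be the class of monos. Such a hierarchy is cumulative, since
inclusions of classes induce coherent maps of classifiers by the Yoneda
lemma. A finitely complete, locally cartesian closed $\infty$-category
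with a closed hierarchy is an \emph{elementary $\infty$-topos} in the
sense of \cite{ApolPetrowitsch} adopted in \cite{MaruyamaToposes}.

We use two results of Stefanich \cite[Section~2]{Stefanich}.
\begin{description}
\item[(E1)] Let $\R$ be a small regular $\infty$-category, with the
topology whose covering sieves are those containing a cover. The Yoneda
embedding lands in sheaves of spaces, and it preserves and reflects
covers. The closure $\Ex_\infty\R$ of its image under quotients is closed
under finite limits and is the free exact $\infty$-category on the regular
category $\R$. Each of its objects is covered by an object of $\R$. If
$\R$ is an ordinary category, then $\Ex_\infty\R$ is bounded and its
zero-types form the ordinary exact/regular completion of $\R$.
\item[(E2)] Let $d\geq0$, and let $\D$ be a bounded exact
$\infty$-category in which every object is covered by a $d$-type. Then
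$\D_{\leq d}$ is a regular $(d+1,1)$-category, and its inclusion extends
to an equivalence $\Ex_\infty(\D_{\leq d})\simeq\D$.
\end{description}
We also use two results of Lurie~\cite{Lurie}.
\begin{description}
\item[(S1)] Sheafification on a small site is left exact. It inverts the
inclusion of a sieve exactly when the sieve is covering (Lemmas~6.2.2.7
and~6.2.2.16).
\item[(S2)] Every map of a Grothendieck $\infty$-topos belongs to a
cover-local class with a univalent classifier (Section~6.1.6).
\end{description}
Recall also that such an $\infty$-topos is exact and locally cartesian
closed, that its $n$-truncated maps form a cover-local class, and that a
map of sheaves is a cover exactly when all sections lift locally.

\subsection{Presentations and atlases}

For an ordinary regular category $\C$, let $\Amb$ be its $\infty$-topos of
regular sheaves. By (E1) there are full inclusions, each preserving finite
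limits and covers,
\[
 \C\ \subseteq\ \T=\E_{\leq0}\ \subseteq\ \E=\Ex_\infty\C\
 \subseteq\ \Amb .
\]
Objects of $\C$ are called \emph{original}. Unless we say otherwise,
covers, images and dependent products are those of $\Amb$. For a map $p$
of a completion, $\M(p)$ denotes the class of maps of that completion
which become pullbacks of $p$ on some cover of their codomain, the cover
being taken in the completion. This class is cover-local.

\begin{definition}[Admissible presentation, after \cite{MaruyamaToposes}]
\label{def:admissible}
We call $\C$ \emph{admissible} when it comes with the following.
\begin{enumerate}
\item The category $\T$ is an elementary topos.
\item A full subcategory $\Pj\subseteq\C$ is closed under finite limits,
consists of regular projectives, and contains a cover of every original
object.
\item Truncated maps $p_\lambda:E_\lambda\to V_\lambda$ of $\E$, with
$V_\lambda$ original, generate a directed increasing family of closed
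classes $\M_\lambda=\M(p_\lambda)$. These classes exhaust the maps of
$\E$. Each contains all monos of $\E$, and one contains nothing else.
\end{enumerate}
\end{definition}

The $\M_\lambda$ are the working levels of \cite{MaruyamaToposes}. The
definition there also asks for finite sums and weak section families in
$\C$. We omit them because our proof does not refer to them. From now on
$\C$ is admissible.

\begin{lemma}[Atlases]
\label{lem:atlas}
\begin{enumerate}
\item[(a)] If $W\cover F$ is a cover in $\Amb$, and $W$ and $W\times_FW$
lie in $\E$, then $F\in\E$.
\item[(b)] If $X'\cover X$ is a cover in $\E$, and $F\to X$ is a map of
$\Amb$ with $F\times_XX'\in\E$, then $F\in\E$.
\item[(c)] A map $F\to G$ of $\Amb$ is a cover if and only if every map
$P\to G$ with $P\in\Pj$ lifts to $F$.
\item[(d)] A subobject in $\E$ of an original object is original.
\end{enumerate}
\end{lemma}

\begin{proof}
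In (a), the terms of the \v{C}ech nerve are iterated fibre products of
$W\times_FW$ over $W$, and $F$ is its quotient. For (b), apply (a) to
$W=F\times_XX'$, whose kernel pair over $F$ is $W\times_XX'$. Part (c)
holds because covers in $\C$ of an object of $\Pj$ split, and every
original object has a cover from $\Pj$. For (d), an original cover of the
subobject exhibits it as the image of a map of $\C$.\qed
\end{proof}

\subsection{Dependent products and univalent universes}

\begin{proposition}[Dependent products from one projective cover]
\label{prop:products}
For all maps $Z\to Y\xrightarrow{f}X$ of $\E$, the sheaf $\Pi_fZ$ lies in
$\E$.
\end{proposition}

\begin{proof}
\emph{Maps between projectives.} Let $g:Q\to X$ be a map of $\Pj$. For
$P\in\Pj$ over $X$, a map $P\to\Pi_gZ$ over $X$ is a map
$P\times_XQ\to Z$ over $Q$, and $P\times_XQ\in\Pj$. By
Lemma~\ref{lem:atlas}(c), $\Pi_g$ preserves covers. It also preserves
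\v{C}ech nerves, so it preserves quotients. If $Z$ is original, the
dependent product in the topos $\T$ has the universal property of $\Pi_gZ$
on all original objects, and so it is $\Pi_gZ$. Consider the class of
$Z\in\E$ such that $\Pi_gZ\in\E$ for every map $Z\to Q$. It contains $\C$
and is closed under quotients. Hence it is all of $\E$.

\emph{The general case.} We induct on an $n$ for which $Z\to Y$ is
$n$-truncated, treating all $f$ at once. If $n=-2$, then $\Pi_fZ=X$. Let
$n\geq-1$. Dependent products commute with base change, so by
Lemma~\ref{lem:atlas}(b) we may assume $X\in\Pj$. Choose a cover
$Q\cover Y$ with $Q\in\Pj$, and work in the slice over $X$. The object
\[
 R=\prod_{y:Y}(Q_y\to Z_y)
\]
is the dependent product of $Q\times_YZ$ along $Q\to X$, so it lies in
$\E$ by the first case. Define a family over $R\times_XY$ by
\[
 K(r,y)=\sum_{z:Z_y}\ \prod_{u:Q_y}\bigl(z=r(y,u)\bigr).
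\]
This is the fibre over $r(y,-)$ of the constant-function map
$Z_y\to(Q_y\to Z_y)$. The product of these maps over $y$ is the
restriction map $\Pi_fZ\to R$, and products preserve fibres. Therefore
\begin{equation}
 \Pi_fZ\simeq\sum_{r:R}\ \prod_{y:Y}K(r,y).
 \label{eq:descent}
\end{equation}

The identity family in the definition of $K$ is an $(n-1)$-truncated map
of $\E$. By induction, $K\in\E$. We claim that $K\to R\times_XY$ is also
$(n-1)$-truncated. This can be checked after pulling back along
$Q\cover Y$, so we may suppose given $u_0:Q_y$. Evaluation at $u_0$
defines a map
\[
 K(r,y)\longrightarrow\sum_{z:Z_y}\bigl(z=r(y,u_0)\bigr)\simeq1 .
\]
Over each $z$ it is a map between $(n-1)$-types, so it is
$(n-1)$-truncated. This proves the claim. The induction hypothesis now
applies to the right side of \eqref{eq:descent}, which is the dependent
product of $K$ along $R\times_XY\to R$.\qed
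\end{proof}

Thus $\E$ is locally cartesian closed. Its universes come from the
familiar description of a univalent completion~\cite{BergMoerdijk} as an
image in a larger universe.

\begin{proposition}[Universes as images]
\label{prop:universes}
Each $\M_\lambda$ has a univalent classifier
$u_\lambda:\widetilde U_\lambda\to U_\lambda$ in $\E$. The subobject
classifier $\Omega$ of $\T$ classifies all monos of $\E$.
\end{proposition}

\begin{proof}
By (S2), choose a cover-local class in $\Amb$ that contains $p_\lambda$
and has a univalent classifier, with base $O$. This class contains
$\M_\lambda$. Let $U_\lambda\into O$ be the image of the classifying map
$V_\lambda\to O$. By univalence, the kernel pair of
$V_\lambda\cover U_\lambda$ is the object of equivalences between the two
pullbacks of $p_\lambda$ to $V_\lambda\times V_\lambda$. This is the
object of maps equipped with a left and a right
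inverse~\cite{GepnerKock,ApolPetrowitsch}, so it is built from finite
limits and dependent products. Proposition~\ref{prop:products} and
Lemma~\ref{lem:atlas}(a) give $U_\lambda\in\E$.

Let $X\in\E$. By Lemma~\ref{lem:atlas}(c), a map $X\to O$ factors through
$U_\lambda$ exactly when it lifts to $V_\lambda$ on some cover of $X$ in
$\E$. The family it classifies then lies in $\E$ by
Lemma~\ref{lem:atlas}(b). Hence $U_\lambda$ classifies $\M_\lambda$.

When $\M_\lambda$ is the class of monos, the spaces $\Map(X,U_\lambda)$
are discrete. Then $U_\lambda$ lies in $\T$ and classifies the monos of
$\T$, so it is $\Omega$.\qed
\end{proof}

\section{Lawvere--Tierney sheafification by partial elements}
\label{sec:sheafification}

A nucleus refines the regular topology on $\C$, so it has a left exact
sheafification on $\Amb$. We show that this functor preserves $\E$ by
exhibiting an atlas for each of its values.

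Fix a nucleus $j:\Omega\to\Omega$, put $\T_j=\Sh_j\T$, and let
$J\into\Omega$ be the subobject of those $p$ with $jp=\top$. A mono of
$\E$ is \emph{dense} if its characteristic map factors through $J$, that
is, if it is a pullback of $\top:1\to J$. Dense monos are stable under
pullback and composition, density can be tested on a cover, and a
subobject containing a dense one is dense.

Call a map of $\Amb$ \emph{$j$-local} if it is right orthogonal to the
dense monos between original objects. Like any class defined by right
orthogonality, these maps are stable under pullback, composition and
diagonals. If $g$ and $gf$ are $j$-local, so is $f$. For a $j$-local map
$Y\to X$ and a dense mono $m:X_0\into X$ of $\E$, the unit is an
equivalence
\begin{equation}
 Y\simeq\Pi_m\,m^*Y .
 \label{eq:extension}
\end{equation}
Indeed, on an original $A$ over $X$ it is the restriction
$\Map_{/X}(A,Y)\to\Map_{/X}(m^*A,Y)$, and $m^*A$ is original by
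Lemma~\ref{lem:atlas}(d).

Declare a sieve in $\C$ to be \emph{$j$-covering} if it contains a map
with dense image. By the properties of dense monos just listed, such maps
include the covers and are stable under pullback and composition. We
obtain a Grothendieck topology finer than the regular one. By (S1) its
sheaves form a full subcategory $\Amb_j\subseteq\Amb$ with a left exact
reflector $L$.

\begin{lemma}[Monos inverted by sheafification]
\label{lem:dense}
The functor $L$ inverts a mono $S\into F$ of $\Amb$ if and only if every
map $A\to F$ from an original object sends some dense subobject of $A$
into $S$. In particular, $L$ inverts a mono of $\E$ if and only if it is
dense.
\end{lemma}

\begin{proof}
The sheaf $F$ is a colimit of original objects, and colimits in $\Amb$ are
stable under pullback. Since $L:\Amb\to\Amb_j$ preserves colimits and
pullbacks, it inverts $S\into F$ exactly when it inverts every sieve
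$S\times_FA\into A$. By (S1) this means that each such sieve contains a
map with dense image. Being a regular sheaf, the sieve contains a map
exactly when it contains its image. The last assertion follows because
density is stable under pullback and can be tested on one original
cover.\qed
\end{proof}

For a map $X\to B$ of $\Amb$, define its \emph{fibrewise sheafification}
and unit by
\[
 L_BX=B\times_{LB}LX,\qquad \eta:X\longrightarrow L_BX .
\]

\begin{theorem}[Sheafification preserves the completion]
\label{thm:sheafification}
Let $X\to B$ be a map of $\E$. Then $L_BX$ lies in $\E$. The unit $\eta$
is an equivalence if and only if $X\to B$ is $j$-local.
\end{theorem}

\begin{proof}
Put $F=L_BX$. The map $F\to B$ is a pullback of a map of $\Amb_j$, so it
is right orthogonal to every map inverted by $L$. In particular it is
$j$-local. We induct on an $n$ for which $X\to B$ is $n$-truncated,
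treating all $B$ at once. If $n=-2$, then $X\simeq F\simeq B$. Let
$n\geq-1$.

\emph{The image of the unit.} Factor $\eta$ as $X\cover S\into F$. Left
exactness of $L$ gives
\begin{equation}
 X\times_SX\simeq X\times_FX
 \simeq(X\times_BX)\times_{L(X\times_BX)}LX=L_{X\times_BX}X ,
 \label{eq:kernel}
\end{equation}
where $X$ lies over $X\times_BX$ by the diagonal. The diagonal is
$(n-1)$-truncated, so $S\in\E$ by induction and
Lemma~\ref{lem:atlas}(a). Left exactness also shows that $L\eta$ is an
equivalence. It factors through the mono $LS\to LF$, which is therefore an
equivalence. Lemma~\ref{lem:dense} now gives:
\begin{equation}
 \text{every $A\to F$ with $A$ original sends a dense subobject of $A$
 into $S$.}
 \label{eq:partial}
\end{equation}

\emph{The atlas.} Let $t=(\mathrm{id},\top):B\into B\times J$, and form
\[
 W=\Pi_tS=\sum_{b:B}\ \sum_{p:J}\,(p\to S_b).
\]
This object lies in $\E$ by Proposition~\ref{prop:products}. For an
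original $A$ over $B$, a map $A\to W$ over $B$ consists of a dense
subobject $D\into A$ and a map $D\to S$ over $B$. Since $t$ is monic,
$t^*W\simeq S$. Pulling back $t$ thus gives a dense mono $m:S\into W$, the
inclusion of the total elements.

By orthogonality, $S\into F$ extends along $m$ to a map $q:W\to F$ over
$B$. Given $x:A\to F$ with $A$ original, \eqref{eq:partial} supplies a
dense $D\into A$ and a map $D\to S$, hence a map $w:A\to W$. The maps $qw$
and $x$ agree on $D$ over $B$. Since $F\to B$ is $j$-local, they agree on
$A$. Thus $q$ is a cover.

\emph{The kernel pair.} The map $W\times_FW\to W\times_BW$ is a pullback
of the diagonal of $F\to B$, so it is $j$-local. Its restriction along the
dense mono $m\times_Bm$ is $S\times_FS\simeq S$. By \eqref{eq:extension},
\[
 W\times_FW\simeq\Pi_{m\times_Bm}\bigl(S\to S\times_BS\bigr).
\]
This lies in $\E$ by Proposition~\ref{prop:products}. Hence $F\in\E$ by
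Lemma~\ref{lem:atlas}(a).

\emph{Local maps.} If $\eta$ is an equivalence, then $X\to B$ is $j$-local
because $F\to B$ is. Conversely, let $X\to B$ be $j$-local. Its diagonal
is then $j$-local, so $X\to X\times_FX$ is an equivalence by
\eqref{eq:kernel} and induction. Thus $\eta$ is monic and $X\simeq S$. The
map $\eta$ is also $j$-local, since $X\to B$ and $F\to B$ are. By
\eqref{eq:partial}, every map from an original object to $F$ lifts through
$\eta$. So $\eta$ is a monic cover, hence an equivalence.\qed
\end{proof}

By the theorem, a $j$-local map of $\E$ is right orthogonal to every map
inverted by $L$. Hence \emph{locality of a map of $\E$ may be tested
against the dense monos of $\C$, of $\T$, or of $\E$, with the same
result}. The last test is the definition used in \cite{MaruyamaToposes}.
Write $\E_j=\Sh_j\E$ for the full subcategory of objects $X$ with $X\to1$
$j$-local. For $B\in\E_j$, a map $X\to B$ of $\E$ is $j$-local exactly
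when $X\in\E_j$. We also write $\HH(\T_j)=\Ex_\infty\T_j$.

\begin{corollary}[Sheafification commutes with completion]
\label{cor:comparison}
The functor $L$ restricts to a left exact reflector $a_j:\E\to\E_j$. The
category $\E_j$ is bounded and exact, and it is closed under the finite
limits and dependent products of $\E$. Its zero-types form $\T_j$, and
their inclusion extends to an equivalence $\HH(\T_j)\simeq\E_j$.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:sheafification} with $B=1$ shows that
$\E_j=\E\cap\Amb_j$ and that $L$ maps $\E$ into it. Quotients in $\Amb_j$
are computed by applying $L$ to quotients in $\Amb$. Thus $\E_j$ is closed
under finite limits and quotients in the $\infty$-topos $\Amb_j$, and so
it is exact. It is bounded because $\E$ is. Dependent products in $\E$
preserve $j$-local maps, by adjunction and the pullback stability of dense
monos. Hence they preserve $\E_j$.

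Testing locality against the dense monos of $\T$ identifies
$(\E_j)_{\leq0}$ with $\T_j$. For $X\in\E_j$, an original cover
$A\cover X$ gives a cover $LA\to X$ in $\E_j$ whose domain is a zero-type.
Now (E2) applies with $d=0$.\qed
\end{proof}

\begin{remark}[Sheafification without universes]
Let $\E$ be any small bounded, exact, locally cartesian closed
$\infty$-category with a subobject classifier. Embed it in its own regular
sheaves and regard all its objects as original. The embedding preserves
finite limits, quotients and dependent products. The proofs of
Lemma~\ref{lem:dense} and Theorem~\ref{thm:sheafification} then apply
unchanged, so every nucleus on $\E$ has a left exact sheafification.
\end{remark}

\begin{proposition}[Local universes]
\label{prop:local-universes}
Let $u^j_\lambda$ be the restriction of $u_\lambda$ to the subobject
\[
 U^j_\lambda=\sum_{v:U_\lambda}\ \prod_{p:J}
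   \isEquiv\bigl(\El v\to(p\to\El v)\bigr),
\]
where $\El v$ is the fibre of $u_\lambda$ at $v$. Then $u^j_\lambda$ lies
in $\E_j$. The classes $\M_\lambda\cap\E_j$ form a closed hierarchy on
$\E_j$ with univalent classifiers $u^j_\lambda$.
\end{proposition}

\begin{proof}
The object $U^j_\lambda$ lies in $\E$ by Proposition~\ref{prop:products}.
Let $X\to U_\lambda$ classify $Y\to X$. It factors through $U^j_\lambda$
exactly when the map $Y_x\to(p\to Y_x)$ is an equivalence over
$X\times J$. On original objects this says that
$\Map_{/X}(A,Y)\to\Map_{/X}(D,Y)$ is an equivalence for every $A\to X$ and
every dense $D\into A$. Hence $U^j_\lambda$ classifies the $j$-local
members of $\M_\lambda$.

Let $m$ be a dense mono. Since $m\in\M_\lambda$, the functor $\Pi_m$
preserves the $j$-local members of $\M_\lambda$. On these it is inverse to
$m^*$, by \eqref{eq:extension} and because $m$ is monic. Thus
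$U^j_\lambda$ is right orthogonal to $m$. It follows that $u^j_\lambda$
lies in $\E_j$, where it classifies $\M_\lambda\cap\E_j$.

Monos, composites, diagonals and dependent products in $\E_j$ are those of
$\E$. The classes $\M_\lambda\cap\E_j$ therefore contain all monos and are
closed. They inherit directedness, exhaustiveness, the truncation bounds
and the level of monos. It remains to show that they are cover-local in
$\E_j$. Factor a cover $X'\to X$ of $\E_j$ as a cover $X'\cover X_0$ of
$\E$ followed by a mono $m$. Then $Lm$ is a monic cover in $\Amb_j$, so
$m$ is dense by Lemma~\ref{lem:dense}. Suppose that a map $Y\to X$ of
$\E_j$ pulls back to a member of $\M_\lambda$ over $X'$. Then $m^*Y$
belongs to $\M_\lambda$, and so does $Y\simeq\Pi_mm^*Y$.\qed
\end{proof}

\section{Localization and change of context}
\label{sec:context}

Theorem~\ref{thm:sheafification} was proved over an arbitrary base, so it
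already describes sheaves in slices. We spell out the two comparisons of
\cite[Section~4]{MaruyamaToposes} to which the unified theorem refers. For
$B\in\E$, the topology $j_B$ induced on $\E/B$ has as dense monos those
whose underlying mono is dense. Its sheaves are thus the $j$-local maps to
$B$.

\begin{proposition}[Exchange of localization and slicing]
\label{prop:exchange}
For $B\in\E$, the functor $a_B:\E/B\to\E_j/a_jB$ induced by $a_j$ is left
exact. It has a fully faithful right adjoint $r_BY=B\times_{a_jB}Y$ and
restricts to an equivalence
\[
 \Sh_{j_B}(\E/B)\simeq\E_j/a_jB .
\]
For $f:B'\to B$ there are equivalences $a_{B'}f^*\simeq(a_jf)^*a_B$ and
$f^*r_B\simeq r_{B'}(a_jf)^*$, coherent in $f$.
\end{proposition}

\begin{proof}
The adjunction is obtained by slicing the reflection $a_j$. Left exactness
of $a_j$ makes $a_B$ left exact and the counit invertible. The unit is
$\eta$, which by Theorem~\ref{thm:sheafification} is invertible exactly on
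the $j$-local maps.

Since $a_j$ preserves pullbacks, the $a_B$ are the fibres of a cartesian
functor over $\E$. Its source is the codomain fibration of $\E$, and its
target is the codomain fibration of $\E_j$ pulled back along $a_j$. On the
subfibration of $j$-local maps it is a fibrewise equivalence, hence an
equivalence of cartesian fibrations. Its inverse has fibres $r_B$ and is
again cartesian. This gives both comparisons with all their
coherences.\qed
\end{proof}

\begin{corollary}[Normalization]
\label{cor:normal}
Start from $\E$ and perform finitely many operations, each either a
slicing or a localization at a topology induced from the current unsliced
category. The result is canonically equivalent to $\E_j/B$ for some
nucleus $j$ and some $B\in\E_j$. The equivalence commutes coherently with
pullback along maps of contexts.
\end{corollary}

\begin{proof}
Suppose that we have reached $\E_j/B$. Slicing at $B'\to B$ gives
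$\E_j/B'$. For a localization, note that the subobject classifier of
$\E_j$ is a zero-type, so a topology on $\E_j$ is a nucleus $k$ on $\T_j$.
The subtopos $\Sh_k\T_j$ of $\T$ is $\Sh_{j'}\T$ for a nucleus $j'\geq j$
\cite[Section~VII.4]{MacLaneMoerdijk}. A mono $m$ of $\T$ is $j'$-dense
exactly when $a_jm$ is $k$-dense, since both conditions say that the
composite of the two ordinary sheafifications inverts $m$.

A map of $\E_j$ that is right orthogonal to the $k$-dense monos is
therefore $j'$-local, by adjunction. Conversely, every $k$-dense mono of
$\E_j$ is a pullback of the generic one in $\T_j$, so it is $j'$-dense.
Moreover a $j'$-local map to $B$ is $j$-local and hence lies in $\E_j$.
With Proposition~\ref{prop:exchange} we obtain
\[
 \Sh_{k_B}(\E_j/B)=\Sh_{j'_B}(\E/B)\simeq\E_{j'}/a_{j'}B .
\]
As the context varies, each of the two kinds of step is an equivalence of
cartesian fibrations. So is any composite of them.\qed
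\end{proof}

\section{The unified construction}
\label{sec:unified}

What remains is to pass to a slice and read off its presentation. We first
recall from \cite[Sections~2 and~3.1]{MaruyamaTripos} what a higher tripos
requires in the case at hand.

Let $\R$ be a regular $\infty$-category. Its codomain doctrine
$X\mapsto\R/X$ has regular fibres and regular reindexing functors. Their
left adjoints are given by composition. By pullback pasting, these
adjoints satisfy Beck--Chevalley, preserve pullbacks, and have cartesian
units and counits. These are the axioms of a regular type doctrine. A
\emph{higher-tripos structure} on this doctrine consists of the following,
and its completion is then $\Ex_\infty\R$.
\begin{description}
\item[(T1)] \emph{Coherent fullness.} For $Z\to Y\to X$ in $\Ex_\infty\R$,
with $X\in\R$ and $Z\to Y$ truncated, there are $W\to X$ in $\R$ and
$e:W\times_XY\to Z$ over $Y$ with this property. For every $A\to X$ in
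$\R$, every map $A\times_XY\to Z$ over $Y$ agrees, on some cover
$A'\cover A$ in $\R$, with the restriction of $e$ along a map $A'\to W$
over $X$.
\item[(T2)] \emph{Weak universes.} There are truncated maps $p'_\lambda$
of $\Ex_\infty\R$ with codomains in $\R$, whose classes $\M(p'_\lambda)$
are closed and form a directed increasing family. The classes exhaust all
maps, and one of them is the class of monos.
\end{description}
In \cite{MaruyamaTripos} the conditions in (T2) are imposed only over
bases in $\R$ and on five generic instances of the closure operations. We
verify them in the form stated here, which includes those cases.

\begin{theorem}[Maruyama's unified construction]
\label{thm:unified}
Let $\C$ be admissible, let $j$ be a nucleus on $\T$, and let $B\in\E_j$
be $s$-truncated with $s\geq0$. Put $d=\max\{0,s-1\}$ and
$\mathfrak R(\C,j;B)=\E_j/B$.
\begin{enumerate}
\item The model $\mathfrak R(\C,j;B)$ is a bounded exact elementary
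$\infty$-topos. The pullbacks $B\times u^j_\lambda$ of the local universes
are the univalent classifiers of a cumulative closed hierarchy on it.
\item The $d$-types $\C^{(d)}_{j,B}=(\HH(\T_j)/B)_{\leq d}$ form a regular
$(d+1,1)$-category, and canonically
\[
 \mathfrak R(\C,j;B)\simeq\HH(\T_j)/B
 \simeq\Ex_\infty\bigl(\C^{(d)}_{j,B}\bigr).
\]
The codomain doctrine of $\C^{(d)}_{j,B}$ has a higher-tripos structure
whose completion is this model.
\item Let $\C'$ be another admissible presentation, and let
$\T\simeq\T'$ be an equivalence carrying $j$ to $j'$. It induces
$\mathfrak R(\C,j;B)\simeq\mathfrak R(\C',j';B')$, where $B'$ is the
transport of $B$. This equivalence transports the selected classes
together with their universes.
\item For a map $f:B_1\to B$ of contexts, substitution
$f^*:\mathfrak R(\C,j;B)\to\mathfrak R(\C,j;B_1)$ has adjoints
$\Sigma_f\dashv f^*\dashv\Pi_f$ satisfying Beck--Chevalley. The exchange
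and normalization equivalences of Section~\ref{sec:context} commute
coherently with substitution.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By Corollary~\ref{cor:comparison}, $\E_j$ is bounded, exact and
locally cartesian closed, and these properties pass to slices. Covers,
truncation degrees of maps and the five closure operations in $\E_j/B$ are
computed on underlying maps. The maps whose underlying map is in
$\M_\lambda$ are classified by $B\times u^j_\lambda$, since
$\Map_{/B}(X,B\times U^j_\lambda)\simeq\Map(X,U^j_\lambda)$. By
Proposition~\ref{prop:local-universes} these classes form a closed
hierarchy.

(2) The first equivalence is Corollary~\ref{cor:comparison}. Given
$Y\to B$, choose a cover $A\to Y$ in $\E_j$ with $A$ a zero-type. The
composite $A\to B$ factors as its graph $A\to A\times B$ followed by a
projection. The graph is a pullback of the diagonal of $B$, so it is
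$(s-1)$-truncated, and the projection is $0$-truncated. Thus every object
of $\E_j/B$ is covered by a $d$-type of the slice. By (E2),
$\R=\C^{(d)}_{j,B}$ is a regular $(d+1,1)$-category with completion
$\E_j/B$.

For (T1), write $f$ for the map $Y\to X$. Choose a cover $W\to\Pi_fZ$ with
$W\in\R$, and let $e$ be the restriction of evaluation. A map
$A\times_XY\to Z$ over $Y$ transposes to $A\to\Pi_fZ$. Any $A'\in\R$
covering $A\times_{\Pi_fZ}W$ then has the required property.

For (T2), cover $B\times U^j_\lambda$ by an object of $\R$, and let
$p'_\lambda$ be the pullback of the universal family. Every classifying
map lifts to this object on a cover, so the class at level $\lambda$ in
(1) is contained in $\M(p'_\lambda)$. The reverse inclusion holds because
that class is cover-local. Hence the $\M(p'_\lambda)$ are the classes of
the closed hierarchy in (1).

(3) The equivalence restricts to $\T_j\simeq\T'_{j'}$. By (E1) it extends
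to $\HH(\T_j)\simeq\HH(\T'_{j'})$, and $B'$ is the image of $B$. Pass to
slices and apply (2). An equivalence carries a closed hierarchy to a closed
hierarchy. It carries the classifier of a class to the classifier of the
image class, by the universal property.

(4) The adjoints exist because $\E_j$ is locally cartesian closed.
Beck--Chevalley for $\Sigma$ is pullback pasting, and passing to right
adjoints gives it for $\Pi$. The compatibilities were proved in
Proposition~\ref{prop:exchange} and Corollary~\ref{cor:normal}.\qed
\end{proof}

\begin{remark}[Finite coproducts]
The models of \cite{MaruyamaToposes} also have disjoint finite coproducts,
although the definition of an elementary $\infty$-topos used here does not
require them. This follows from part (1). Frey and
Rasekh~\cite{FreyRasekh} prove that every locally cartesian closed
$\infty$-category with finite limits and a subobject classifier has a
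strict initial object and disjoint universal binary coproducts.
\end{remark}

\section{Conclusion}

The logical operations of a higher realizability topos are restrictions of
operations on regular sheaves. Their universal properties and coherences
hold there already, and the work lies in showing that their values belong
to the completion. For dependent products, one projective cover lowers the
truncation degree of the problem. For sheafification, the diagonal lowers
it, and partial elements with dense domain provide the atlas. Universes
are then images and subobjects of an ambient classifier, and the
presentation by a higher tripos follows from the recognition theorem.

\begin{thebibliography}{99}

\bibitem{AAB}
Anel, M., Awodey, S., Barton, R.: A higher effective topos. Talk by
S.~Awodey at Category Theory 2025, Brno (2025)

\bibitem{AnelSubramaniam}
Anel, M., Leena Subramaniam, C.: Small object arguments,
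plus-construction, and left-exact localizations. arXiv:2004.00731 (2020)

\bibitem{ApolPetrowitsch}
Apol, D., Petrowitsch, M.: Elementary $\infty$-toposes from type theory.
arXiv:2512.18891

\bibitem{BergMoerdijk}
van den Berg, B., Moerdijk, I.: Univalent completion. Math. Ann.
\textbf{371} (2018)

\bibitem{CORS}
Christensen, J.D., Opie, M., Rijke, E., Scoccola, L.: Localization in
homotopy type theory. Higher Structures \textbf{4}(1) (2020)

\bibitem{FreyRasekh}
Frey, J., Rasekh, N.: Constructing coproducts in locally Cartesian closed
$\infty$-categories. Homology Homotopy Appl. \textbf{25}(1) (2023).
arXiv:2108.11304

\bibitem{GepnerKock}
Gepner, D., Kock, J.: Univalence in locally cartesian closed
$\infty$-categories. Forum Math. \textbf{29}(3) (2017)

\bibitem{Johnstone}
Johnstone, P.T.: The associated sheaf functor in an elementary topos.
J. Pure Appl. Algebra \textbf{4} (1974)

\bibitem{Lurie}
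Lurie, J.: Higher Topos Theory. Annals of Mathematics Studies, vol.~170.
Princeton University Press (2009)

\bibitem{MacLaneMoerdijk}
Mac Lane, S., Moerdijk, I.: Sheaves in Geometry and Logic. Springer (1992)

\bibitem{MaruyamaToposes}
Maruyama, Y.: Higher realizability toposes. arXiv:2611.29832 (2026)

\bibitem{MaruyamaTripos}
Maruyama, Y.: Higher tripos theory. arXiv:2610.27163 (2026)

\bibitem{QuirinTabareau}
Quirin, K., Tabareau, N.: Lawvere--Tierney sheafification in homotopy type
theory. J. Formaliz. Reason. \textbf{9}(2) (2016)

\bibitem{RSS}
Rijke, E., Shulman, M., Spitters, B.: Modalities in homotopy type theory.
Log. Methods Comput. Sci. \textbf{16}(1) (2020). arXiv:1706.07526

\bibitem{Simpson}
Simpson, C.: Algebraic (geometric) $n$-stacks. arXiv:alg-geom/9609014
(1996)

\bibitem{Stefanich}
Stefanich, G.: Derived $\infty$-categories as exact completions.
arXiv:2310.12925 (2023)

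\bibitem{HoTT}
The Univalent Foundations Program: Homotopy Type Theory: Univalent
Foundations of Mathematics. Institute for Advanced Study (2013)

\end{thebibliography}
\end{document}
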